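\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{lab}[prop]{}
\newtheorem{example}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\scrO}{\mathscr{O}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\ol}{\overline}
\newcommand{\qu}{/\!/\,}
\newcommand{\br}[1]{\langle#1\rangle}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[The averaged moment problem]
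{The averaged moment problem\\ over totally stable orbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{semialgebraic sets, group actions, moment problems, polynomial hulls}
\subjclass[2020]{14P10, 14L30, 44A60, 32E20}

\begin{abstract}
Let a compact group act on an affine $\R$-variety, and let $K$ be an
invariant basic closed set. We prove that the invariant $K$-moment
functionals cannot be characterized by a finitely generated quadratic
module whenever the orbit space of $K$ contains a totally stable set of
dimension at least two. The generators need not be invariant, and no
stability is required of $K$ itself. This strengthens a theorem of
Cimpri\v c, Kuhlmann and Scheiderer, as well as its extension by Netzer,
and answers a question of the first three authors. The bound on the
dimension is optimal in a strong sense: every basic closed set of
dimension at most one is the orbit space of an action for which the sums
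of squares already give such a characterization.
\end{abstract}

\maketitle

\section*{Introduction}

The moment problem for a basic closed set $K$ is called finitely solvable
if the linear functionals that come from measures on $K$ are those which
are non-negative on a suitable finitely generated quadratic module. For
compact $K$ this is always so, and many non-compact cases are covered by
Schm\"udgen's fibre theorem \cite{Sm}. The basic negative result, due to
Powers and Scheiderer \cite{PSch} and Scheiderer \cite{Sch2}, concerns
sets of dimension at least two that are \emph{totally stable}. This means
that the polynomials of any prescribed growth on the set form a space of
finite dimension (see \cite{PlS}, Theorem 5.2).

Now let a compact group $G$ act on an affine variety $V$, with quotient
$\pi\colon V\to V\qu G$, and let $K$ be invariant. Cimpri\v c, Kuhlmann
and Scheiderer \cite{CKS} asked for finite characterizations of the
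\emph{invariant} moment functionals, and distinguished two kinds. The
invariant moment property (IMP) uses a quadratic module in the ring of
invariants. The averaged moment property (AMP) allows a quadratic module
in the full coordinate ring. It is implied by (IMP), and also by finite
solvability of the ordinary moment problem (SMP). So (AMP) is the hardest
of the three to exclude.

The main negative result of \cite{CKS}, Theorem 6.23, excludes (IMP) when
$G$ is finite, $V$ is normal of dimension at least two, and $K$ is Zariski
dense at infinity in an equivariant completion. Netzer (\cite{Ne},
Theorem 7.1) extended it to compact groups, with a strong stability
hypothesis on $K$ in place of the completion. Since (IMP) for $K$ is (SMP)
for $\pi(K)$, the theorem quoted from \cite{PlS} shows that total
stability of $\pi(K)$ is enough. None of these results excludes (AMP).
Whether (AMP) can hold under the hypotheses of Theorem 6.23 is Question~2
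of \cite{CKS}, and we have not found an answer in the literature.

We prove that (AMP) fails as soon as $\pi(K)$ contains a totally stable
semi-algebraic set of dimension at least two (Theorem \ref{main}). The
compact group and the affine variety are arbitrary, and the hypothesis
refers to the orbit space alone. The answer to Question~2 is therefore
negative. The theorem also gives information on the ordinary moment
problem, because it applies to sets $K$ which contain no totally stable
surface (Example \ref{flat}).

The difficulty is that averaged sums of squares involve infinitely many
isotypical components, and total stability of $\pi(K)$ gives no degree
bounds for them. We use estimates in the complex domain instead. After
some preliminaries (Sect.~1), we show in Sect.~2 that total stability
implies a weighted Bernstein-Walsh inequality. Sect.~3 contains the
central step, a construction of real holomorphic sections in invariant
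hulls. It is used in Sect.~4 to lift the inequality from the orbit variety
to an analytic slice in $V$. On this slice the averaged moment property
can be refuted by rescaling (Sect.~5).

In dimension one the opposite holds. We show in Sect.~6 that every basic
closed set of dimension at most one is the orbit space of an action with
(AMP). Thus a totally stable basic closed set is the orbit space of such an
action if and only if its dimension is at most one. We end with two
examples and a few questions.

\section{Notation and preliminaries}

\begin{lab}
Varieties are reduced and defined over $\R$, and $\C[V]=\R[V]\otimes\C$.
Throughout, $G$ is a linear algebraic group for which $\Gamma:=G(\R)$ is
compact and Zariski dense, $V$ is an affine $G$-variety, and
$\pi\colon V\to W=V\qu G$ is the quotient, so $\R[W]=\R[V]^G$. We write
$c^\gamma(x)=c(\gamma x)$. The Reynolds operator is
$\rho(c)=\int_\Gamma c^\gamma\,d\gamma$, and the non-empty fibres of
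$V(\R)\to W(\R)$ are the $\Gamma$-orbits (\cite{CKS}, 2.12 and 2.5). Each
fibre of $V(\C)\to W(\C)$ contains exactly one closed $G(\C)$-orbit, and
this orbit lies in the closure of every other orbit of the fibre.

Every $c\in\R[V]$ lies in a finite-dimensional $G$-submodule. If
$c_1,\dots,c_l$ is an orthonormal basis of it for an invariant inner
product, then $\sum c_i^2$ is invariant. In particular, $|c|$ is bounded on
$V(\R)$ by an invariant polynomial.
\end{lab}

\begin{lab}\label{props}
Let $K\subset V(\R)$ be invariant and basic closed, and let $\scrP_V(K)$
be the cone of polynomials which are non-negative on $K$. Closures of cones
are taken in the finest locally convex topology. A quadratic module
$M\subset\R[V]$ \emph{solves the averaged $K$-moment problem} if the
invariant functionals that are non-negative on $M$ are exactly those given
by measures on $K$. By \cite{CKS}, Corollary 6.15, this is equivalent to
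$$\ol{\rho(M)}=\scrP_W(\pi K).$$
Such $M$ is contained in $\scrP_V(K)$. Indeed, for $g\in M$ we have
$\rho(gb^2)\ge0$ on $K$ for all $b\in\R[V]$, and we may apply the
Stone-Weierstrass theorem on each orbit.

We say that $K$ has (AMP) if some finitely generated $M$ solves the
averaged problem. It has (SMP) if $\scrP_V(K)$ is the closure of a finitely
generated quadratic module in $\R[V]$, and (IMP) if $\scrP_W(\pi K)$ is the
closure of one in $\R[W]$. Each of these two properties implies (AMP)
(\cite{CKS}, 6.20).
\end{lab}

\begin{dfn}
A semi-algebraic subset $S$ of an affine variety $X$ is \emph{totally
stable} if, for every $q\in\R[X]$, the restrictions $f|_S$ of the
polynomials $f\in\R[X]$ with $|f|\le q$ on $S$ span a finite-dimensional
space.
\end{dfn}

For Zariski dense $S$ this is total stability of $\scrP_X(S)$ in the sense
of \cite{PlS}, Definition 5.1; compare the introduction of \cite{MN}.
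Subsets of $\R^n$ that contain a non-empty open cone are totally stable.
Part (c) of the next lemma goes back to \cite{PSch}.

\begin{lem}\label{ts}
Let $S\subset X(\R)$ be semi-algebraic.
\begin{itemize}
\item[(a)] If $S$ is totally stable, so is its image under any morphism of
affine varieties.
\item[(b)] If $S$ is totally stable, so is $S\cap X_1(\R)$ for every
irreducible component $X_1$ of the Zariski closure of $S$.
\item[(c)] Suppose that $X$ is irreducible and has a normal projective
completion $\ol X$ such that $\ol S\cap X'(\R)$ is Zariski dense in each
component $X'$ of $\ol X-X$. Then $S$ is totally stable.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows by pulling back functions. For (b), multiply by a
polynomial which vanishes on the other components but not identically on
$X_1$. In (c), let $f\ne0$ and $|f|\le q$ on $S$, where we may take
$q\ge1$. If $q/f$ vanished along $X'$, it would be regular and zero at some
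point of $\ol S\cap X'(\R)$, which is impossible. So the pole orders of $f$
at infinity are bounded by those of $q$.
\end{proof}

\section{Weighted estimates on totally stable sets}

\begin{lab}\label{setup}
In this section $W$ is irreducible of dimension $n\ge1$, and
$S\subset W(\R)$ is Zariski dense and totally stable. Fix a finite morphism
$p=(p_1,\dots,p_n)\colon W\to\A^n$, and put
$$\br y=1+\max_j|p_j(y)|\qquad(y\in W(\C)).$$
Every $f\in\C[W]$ is bounded by a constant times a power of $\br y$.

Let $\theta\in\R[W]$ generate $\R(W)$ over $\R(p_1,\dots,p_n)$. Choose
$0\ne\Delta\in\R[p_1,\dots,p_n]$, of degree $e$, which is divisible by the
discriminant of $\theta$ and vanishes on the boundary of $S$ in $W(\R)$.
Then $W'=\{y\in W(\C)\colon\Delta(y)\ne0\}$ is a Stein manifold, dense in
$W(\C)$, and $p$ makes it a finite unramified covering of
$\C^n-\{\Delta=0\}$. The set $S\cap W'$ is open and closed in
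$W(\R)\cap W'$.
\end{lab}

\begin{lem}\label{weight}
There are an entire function $\psi(\tau)=\sum_{j\ge0}\epsilon_j\tau^j$,
with $\epsilon_0=1$ and all $\epsilon_j>0$, and a constant $C$ with the
following property. If $f\in\C[W]$ satisfies $|f(x)|\le\psi(\br x)$ on $S$,
then $|f(y)|\le C\exp\br y$ on $W(\C)$.
\end{lem}

\begin{proof}
Consider the norm $N(f)=\sup_{W(\C)}|f(y)|\exp(-\br y)$ on $\C[W]$. Write
$\psi_j$ for the partial sums of $\psi$, and let $B_j$ be the set of $f$
with $|f(x)|\le\psi_j(\br x)$ on $S$. By total stability, this is a compact
subset of a finite-dimensional space. Choose $C$ such that $N<C$ on $B_0$.
Suppose that $N<C$ on $B_j$. The compact sets
$$\{f\colon N(f)\ge C,\ |f(x)|\le\psi_j(\br x)+\epsilon\br x^{j+1}
\text{ on }S\}\qquad(\epsilon>0)$$
are nested and have empty intersection. So we can choose
$0<\epsilon_{j+1}\le1/(j+1)!$ with $N<C$ on $B_{j+1}$.

Finally, a polynomial $f$ with $|f(x)|\le\frac12\psi(\br x)$ on $S$ lies in
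some $B_j$. Indeed, a single term of $\psi$ dominates $f$ for large
$\br x$, and $\psi_j\to\psi$ uniformly on bounded sets. Replacing $C$ by
$2C$ gives the lemma.
\end{proof}

We need a version of this lemma that is uniform for all powers of the
weight. It is obtained by taking approximate roots of polynomials, as in
Demailly's approximation of plurisubharmonic (psh) functions \cite{De}.

\begin{lab}\label{tools}
We recall two facts. The first is the extension theorem of Ohsawa and
Takegoshi \cite{OT}. Let $X$ be a Stein manifold, $\varphi$ a psh function
on $X$, and $s$ a holomorphic function with $ds\ne0$ along $Y=\{s=0\}$. For
every holomorphic form $\alpha$ of top degree on $Y$ with
$\int_Y|\alpha|^2e^{-\varphi}<\infty$ there is a holomorphic form $\beta$
of top degree on $X$ such that $\beta=\alpha\wedge ds$ along $Y$ and
$$\int_X|\beta|^2e^{-\varphi}(1+|s|^2)^{-2}\le
C\int_Y|\alpha|^2e^{-\varphi},$$
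where $C$ is a universal constant.

The second is the following. Let $v$ be psh on the unit polydisc in $\C^n$,
with $v\le A$ everywhere (where $A>0$) and $v\le0$ at the real points. Then
\begin{equation}\label{twoconst}
v(\zeta)\le2A(|\zeta_1|+\cdots+|\zeta_n|).
\end{equation}
For $n=1$, compare $v$ on each half disc with the harmonic function
$\frac{2A}\pi\bigl|\arg\frac{1+\zeta}{1-\zeta}\bigr|\le2A|\zeta|$. In
general, apply this to one variable after the other.
\end{lab}

\begin{prop}\label{bw}
Put $\omega(x)=\psi(\br x/2)^{1/2}$. There is a constant $m_0$ such that,
for all $k\ge1$ and $f_0\in\C[W]$,
$$|f_0|\le\omega^k\text{ on }S\quad\Longrightarrow\quad
|f_0(y)|\le\exp(km_0\br y)\text{ on }W(\C).$$
\end{prop}

Note that $\omega\ge1$, and that every polynomial is $O(\omega)$.

\begin{proof}
Let $f_0\ne0$ and $u=\frac1k\log|f_0|$. Let $m$ be the least number $\ge1$
with $u(y)\le m\br y$ on $W(\C)$. We have to bound $m$. Below, $C$ denotes
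varying constants that depend only on \ref{setup} and $\psi$.

Fix $y\in W'$ with $f_0(y)\ne0$. On the fibre of $p$ through $y$, take the
function which is $e^{u(y)}$ at $y$ and zero elsewhere. Extend it $n$ times
by \ref{tools}, using $s=p_j-p_j(y)$ for $j=n,\dots,1$. Forms are
identified with functions by means of the $dp_j$. We start with the weight
$2u$ and add $2\log(1+|s|^2)$ to it after each step. Since
$1+|p_j(x)-p_j(y)|^2\le\br x^2\br y^2$, we obtain a holomorphic function
$f$ on $W'$ with
\begin{equation}\label{l2}
f(y)=e^{u(y)},\qquad
\int_{W'}|f(x)|^2e^{-2u(x)}\br x^{-4n}\,dx\le C\br y^{4n}.
\end{equation}
Here $dx$ is the pull-back of Lebesgue measure. As $e^u$ has polynomial
growth, the traces of the functions $\theta^if$ under $p$ are square
integrable against a negative power of $1+|p|$. So they extend across
$\{\Delta=0\}$ and are polynomials. Cramer's rule gives $\Delta f\in\C[W]$.

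We now estimate $f$ at a point $x\in S\cap W'$. Put
$r=\kappa|\Delta(x)|\br x^{-e}$. If the constant $\kappa>0$ is small
enough, then $r\le1$ and $\Delta$ has no zero on the polydisc of radius $r$
about $p(x)$. This polydisc lifts to a neighbourhood of $x$ in $W'$, and
its real points lift to points of $S$. On the lift we have $u\le2m\br x$,
and at its real points $u\le\beta:=\frac12\log\psi(\br x)$. Note that
$\beta\ge0$. By \eqref{twoconst}, $u\le\beta+4n$ on the concentric polydisc
of radius $r/(m\br x)$. The mean value inequality on the latter, together
with \eqref{l2}, gives
$$|f(x)|\le C\,m^n\br y^{2n}\,|\Delta(x)|^{-n}\br x^{n(e+3)}
\psi(\br x)^{1/2}.$$
Since $\psi$ grows faster than any polynomial, it follows that
$$|\Delta^{n+1}f|(x)\le C\,m^n\br y^{2n}\,\psi(\br x).$$
This holds on all of $S$, because the polynomial $\Delta^{n+1}f$ vanishes
where $\Delta$ does. We apply Lemma \ref{weight} and evaluate at $y$. The
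result is
\begin{equation}\label{withdelta}
u(y)+(n+1)\log|\Delta(y)|\le C\br y+n\log m\qquad(y\in W').
\end{equation}

It remains to remove $\Delta$. The function $\hat u(z)=\max_{p(y)=z}u(y)$
is psh on $\C^n-\{\Delta=0\}$ and locally bounded above on $\C^n$, so it
has a psh extension. Fix a unit vector $v$ at which the leading form
$\Delta_e$ of $\Delta$ is not zero. By Jensen's formula, the mean of
$\log|\Delta|$ over any circle $\{z+\zeta v\colon|\zeta|=1\}$ is at least
$\log|\Delta_e(v)|$. Averaging \eqref{withdelta} over these circles gives
$u(y)\le C\br y+n\log m$ on $W'$, and hence on $W(\C)$. Therefore
$m\le C+n\log m$, which bounds $m$.
\end{proof}

\section{Holomorphic sections in invariant hulls}

\begin{lab}
Fix an embedding $G\subset O_N$. Then $G(\C)$ is stable under complex
conjugation and under $a\mapsto a^*$, and $G(\C)\cap U_N=\Gamma$. By the
polar decomposition, $\Pi=\{a^*a\colon a\in G(\C)\}$ is a closed
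submanifold of the positive definite hermitian matrices, and
$a\mapsto a^*a$ is a principal $\Gamma$-bundle $G(\C)\to\Pi$ with fibres
$\Gamma a$. Every $h\in\Pi$ satisfies $\bar h=h^{-1}$. So the identity
matrix is the only real element of $\Pi$.
\end{lab}

\begin{lab}\label{dirichlet}
Let $\D$ be the open unit disc and $\T$ the unit circle, with its
normalized measure $d\mu$. Let $h$ be a measurable hermitian matrix
function on $\T$ with $\epsilon\le h\le\epsilon^{-1}$ for some
$\epsilon>0$. By the theorem of Wiener and Masani \cite{WM}, there is a
holomorphic $a\colon\D\to GL_N(\C)$, bounded with bounded inverse, whose
radial limits satisfy $a^*a=h$ almost everywhere. It is unique up to a
constant unitary factor on the left. We put
$$\scrD h(z)=a(z)^*a(z)\qquad(z\in\D).$$
This is the solution of a non-linear Dirichlet problem, studied for example
in \cite{CS} and \cite{Do}. By uniqueness, $\scrD$ commutes with the
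reflection that sends $h(\zeta)$ to $\ol{h(\bar\zeta)}$.

Let $T_h$ be the Toeplitz operator with symbol $h$ on $H^2(\D,\C^N)$, and
let $E_z$ be evaluation at $z$. From $T_h=T_a^*T_a$ we get
\begin{equation}\label{toeplitz}
\scrD h(z)^{-1}=(1-|z|^2)\,E_zT_h^{-1}E_z^*.
\end{equation}
Hence $\epsilon\le\scrD h\le\epsilon^{-1}$, and $\scrD h(z)$ is a smooth
function of $(h,z)$, where $h$ varies in an open subset of $L^\infty$. Each
of its derivatives is bounded for $\epsilon\le h\le\epsilon^{-1}$ and
$|z|\le1-\epsilon$. The vector $T_h^{-1}E_z^*v$ is the function
$\zeta\mapsto(1-\bar z\zeta)^{-1}a(\zeta)^{-1}(a(z)^*)^{-1}v$. So
differentiating \eqref{toeplitz} in a direction $k$ gives
\begin{equation}\label{deriv}
\frac d{d\tau}\Big|_{\tau=0}\scrD(h+\tau k)(z)=
a(z)^*\Bigl(\int_\T(a^*)^{-1}k\,a^{-1}\,\frac{1-|z|^2}{|\zeta-z|^2}\,
d\mu(\zeta)\Bigr)a(z).
\end{equation}
For constant $h$, this is the harmonic extension of $k$.
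\end{lab}

\begin{lem}\label{ingroup}
If $h$ takes its values in $\Pi$, then $a$ can be chosen with values in
$G(\C)$.
\end{lem}

\begin{proof}
Since $G(\C)$ is reductive, it is the stabilizer of a vector $v$ in a
rational representation of $GL_N(\C)$. Give this representation a
$U_N$-invariant inner product. Almost every boundary value of $a$ lies in
$U_N\cdot G(\C)$, so there $\|av\|=\|(a^*)^{-1}v\|=\|v\|$. By the maximum
principle, both norms are at most $\|v\|$ on $\D$. As the inner product of
$av$ and $(a^*)^{-1}v$ is $\|v\|^2$, both are equal to $\|v\|$. A
holomorphic vector function of constant norm is constant. Passing to a
boundary point we find $a(z)v=u_0v$ for some $u_0\in U_N$ and all $z$.
Replace $a$ by $u_0^{-1}a$.
\end{proof}

\begin{lem}\label{arc}
Let $Q\subset\R^l$ be a ball about $0$. Let $h\colon\T\times Q\to\Pi$ be a
bounded Borel map which is smooth in $q\in Q$, with each derivative
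bounded. Suppose that $\partial_qh(\zeta,0)$ has rank $\ge r$ for all
$\zeta$ in an arc $I$. Then there is an arc $J\subset I$, with
characteristic function $\chi_J$, such that
$$q\mapsto\scrD\bigl[\zeta\mapsto h(\zeta,\chi_J(\zeta)q)\bigr](0)$$
has rank $\ge r$ at $q=0$.
\end{lem}

\begin{proof}
Let $a$ be the factor of $h(\cdot,0)$. By \eqref{deriv}, the rank in
question is that of $\int_J(a^*)^{-1}\partial_qh(\zeta,0)\,a^{-1}\,d\mu$.
The integrand is a linear map of rank $\ge r$ almost everywhere on $I$.
Take for $J$ a short arc about one of its Lebesgue points.
\end{proof}

Analytic discs in hulls with convex fibres over the circle were constructed
by Alexander and Wermer \cite{AW} and by S\l odkowski \cite{Sl}. We need
sections over a base of any dimension, and they have to be real at real
points. The use of small attached discs to detect the Levi form (Step~3
below) is classical, see \cite{HT}.

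\begin{thm}\label{section}
Let $\Omega\subset\C^n$ be a polydisc about $0$, and let $H$ be a closed
subset of $\Omega\times G(\C)$. Assume the following.
\begin{itemize}
\item[(1)] $H$ is stable under complex conjugation and under left
multiplication by $\Gamma$.
\item[(2)] If a holomorphic map $\D\to\Omega\times G(\C)$ has relatively
compact image and almost all its radial limits lie in $H$, then its image
lies in $H$.
\item[(3)] Some compact subset of $H$ projects onto a neighbourhood of $0$.
\end{itemize}
Then $H$ contains the graph of a holomorphic map $a$, defined near
$0\in\C^n$, with $a(t)\in\Gamma$ for real $t$.
\end{thm}

\begin{proof}
Let $H^\flat=\{(t,a^*a)\colon(t,a)\in H\}\subset\Omega\times\Pi$. By (1),
$H$ is the full preimage of $H^\flat$. Lemma \ref{ingroup} and (2) give the
following principle.
\begin{itemize}
\item[$(\ast)$] Let $\varphi\colon\C\to\C^n$ be affine with
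$\varphi(\ol\D)\subset\Omega$, and let $h\colon\T\to\Pi$ be bounded and
measurable. If $(\varphi(\zeta),h(\zeta))\in H^\flat$ on $\T$, then
$(\varphi(z),\scrD h(z))\in H^\flat$ on $\D$.
\end{itemize}
By a \emph{family} we mean a smooth map $h\colon B\times Q\to\Pi$ with
$(t,h(t,q))\in H^\flat$ for all $(t,q)$. Here $B\subset\Omega$ is an open
ball about $0$, and $Q$ is open in some $\R^l$, $l\ge0$. The \emph{rank} of
$h$ at a point is the rank of $\partial_qh$.

\smallskip
\emph{Step 1. Families exist.} By (3) there is a bounded Borel section
$h_0$ of $H^\flat$ over a closed polydisc, which we may take to be
$\ol\D{}^n$. For $j=1,\dots,n$ define $h_j$ on $\D^j\times\T^{n-j}$ by
$$h_j(z_1,\dots,z_j,\zeta_{j+1},\dots,\zeta_n)=
\scrD\bigl[h_{j-1}(z_1,\dots,z_{j-1},\,\cdot\,,\zeta_{j+1},\dots,
\zeta_n)\bigr](z_j).$$
By $(\ast)$, \eqref{toeplitz} and induction, $h_j$ is a bounded Borel
section of $H^\flat$. It is smooth in $z_1,\dots,z_j$, and each derivative
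is bounded on compact subsets of $\D^j$, uniformly in the remaining
variables. So $h_n$ gives a family with $l=0$.

\smallskip
\emph{Step 2. A symmetric family of maximal rank.} Let $r$ be the largest
rank of any family at any point. Say that $h$ has rank $r$ at $(t_1,0)$.
Then it has rank $r$ at $(\zeta t_1,0)$ for $\zeta\in\T$ near $1$. By
$(\ast)$ and Lemma \ref{arc}, for a suitable arc $J$ the formula
$$h'(t,q)=\scrD\bigl[\zeta\mapsto h(t+\zeta t_1,\chi_J(\zeta)q)\bigr](0)$$
defines, for small $t$ and $q$, a family of rank $r$ at $(0,0)$. Next let
$J'$ be an arc in the upper half of $\T$, and put
$h''(t,q,q')=\scrD k(0)$, where
$$k(\zeta)=\begin{cases}
h'(t,\chi_{J'}(\zeta)q)&\text{if }\operatorname{Im}\zeta>0,\\[2pt]
\ol{h'(\bar t,\chi_{J'}(\bar\zeta)q')}&\text{if }\operatorname{Im}\zeta<0.
\end{cases}$$
This is a family, by (1) and $(\ast)$ with constant $\varphi$. By Lemma
\ref{arc} we can choose $J'$ such that its rank at the origin is $r$.
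Moreover
$$\ol{h''(t,q,q')}=h''(\bar t,q',q).$$
In particular $h''(0,0,0)$ is real, so it is the identity matrix.

From now on we write $h$ for $h''$ and $q$ for $(q,q')$. By maximality, $h$
has constant rank $r$ near the origin. Shrink $B$ and $Q$, keeping the
symmetry. Then $(t,q)\mapsto(t,h(t,q))$ is a submersion onto a submanifold
$Y^\flat\subset H^\flat$ of dimension $2n+r$. Its preimage $Y\subset H$ is
a real submanifold of $\Omega\times G(\C)$. It contains $(0,1)$ and is
stable under conjugation and under $\Gamma$.

The projection $Y\to\C^n$ is a submersion. At each point of $Y$, the
tangent space $\mathfrak k$ of the $\Gamma$-orbit lies in $TY$, and
$\mathfrak k+i\mathfrak k$ is the tangent space of the fibre $G(\C)$. Hence
$TY+iTY$ is the whole ambient tangent space, and $T^cY=TY\cap iTY$ is a
vector bundle. It projects onto $\C^n$. To see this, let
$\xi_1,\xi_2\in TY$ lift $v$ and $iv$. Then $\xi_2-i\xi_1=\eta_1+i\eta_2$
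with $\eta_1,\eta_2\in\mathfrak k$, and $\xi_1+\eta_2\in T^cY$ lifts $v$.

\smallskip
\emph{Step 3. The Levi form of $Y$ vanishes.} Let $(v,\xi)$ be a vector in
$T^cY$ at the point $(t_0,a_0)$, and let $a_0^*a_0=h(t_0,q_0)$. For every
$\zeta\in\C$ the vector $(\zeta v,\zeta\xi)$ is tangent to $Y$. So there is
an $\R$-linear map $\ell$ from $\C$ to the parameter space with
\begin{equation}\label{ell}
dh_{(t_0,q_0)}(\zeta v,\ell(\zeta))=\zeta\,a_0^*\xi+\bar\zeta\,\xi^*a_0.
\end{equation}
Put
$$\tilde h(t,q,\epsilon,z)=\scrD\bigl[\zeta\mapsto
h\bigl(t+\epsilon(\zeta-z)v,\ q+\epsilon\ell(\zeta)\bigr)\bigr](z).$$
By $(\ast)$, this is a family on a slightly smaller ball which contains
$t_0$, with parameters $(q,\epsilon,z)$ near $(q_0,0,0)$. Its rank is at
most $r$ everywhere. For $\epsilon=0$ it equals $h(t,q)$, which has rank
$r$. By the constant rank theorem, $(t,\tilde h)$ therefore maps a
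neighbourhood of $(t_0,q_0,0,0)$ into $Y^\flat$.

Let $h_\epsilon(\zeta)=h(t_0+\epsilon\zeta v,\,q_0+\epsilon\ell(\zeta))$,
and write $\scrD h_\epsilon=a_\epsilon^*a_\epsilon$ with
$a_\epsilon\colon\D\to G(\C)$ holomorphic. Multiplying by elements of
$\Gamma$, we arrange that $a_\epsilon(0)\to a_0$ as $\epsilon\to0$. We have
$\scrD h_\epsilon(z)=\tilde h(t_0+\epsilon zv,q_0,\epsilon,z)$. Thus, for
small $\epsilon$ and $z$, the holomorphic curve
$z\mapsto(t_0+\epsilon zv,a_\epsilon(z))$ lies in $Y$. The Levi form
vanishes on tangent vectors of holomorphic curves in $Y$, and hence on
$(v,\epsilon^{-1}a_\epsilon'(0))$.

The function $\scrD h_\epsilon(z)$ is smooth in $(\epsilon,z)$ and constant
for $\epsilon=0$. By \eqref{deriv} and \eqref{ell}, its
$\epsilon$-derivative at $\epsilon=0$ is $z\,a_0^*\xi+\bar z\,\xi^*a_0$.
Therefore
$$\epsilon^{-1}a_\epsilon(0)^*a_\epsilon'(0)=
\epsilon^{-1}\partial_z\scrD h_\epsilon(0)\longrightarrow a_0^*\xi.$$
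So $\epsilon^{-1}a_\epsilon'(0)\to\xi$, and by continuity the Levi form
vanishes on $(v,\xi)$.

\smallskip
\emph{Step 4.} By Step 3 the bundle $T^cY$ is involutive, and its leaves
are complex submanifolds (see \cite{Bg}). The germ of the leaf through
$(0,1)$ is stable under conjugation and projects submersively to $\C^n$.
Intersect it with a suitable affine subspace of $\C^n\times M_N(\C)$,
defined over $\R$ and passing through $(0,1)$. We obtain the graph of a
holomorphic map $a$ with $a(\bar t)=\ol{a(t)}$. For real $t$ this gives
$a(t)\in G(\R)=\Gamma$.
\end{proof}

\section{Lifting estimates from the orbit variety}

\begin{lab}\label{setup2}
Let $W=V\qu G$ and $S\subset\pi(V(\R))$ be as in \ref{setup}, and let
$\omega$ be the weight from Proposition \ref{bw}. Assume that
$K_S=\pi^{-1}(S)\cap V(\R)$ is Zariski dense in $V$. For $k\ge1$,
$$\|c\|_k=\sup_{x\in K_S}\frac{|c(x)|}{\omega(\pi x)^k}$$
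is a norm on $\C[V]$. We have $\|cc'\|_{k+l}\le\|c\|_k\|c'\|_l$ and
$\|\rho(c)\|_k\le\|c\|_k$. For $\Lambda\ge1$ consider the hull
$$\widehat K_\Lambda=\{z\in V(\C)\colon|c(z)|\le\Lambda\|c\|_1
\text{ for all }c\in\C[V]\}.$$
It is compact, and stable under $\Gamma$ and under conjugation.
\end{lab}

Graded Banach algebras like the one in the next proof are used for
projective hulls in \cite{HL}.

\begin{lem}\label{onto}
If $y\in W(\C)$ and $\Lambda\ge\exp(m_0\br y)$, then
$y\in\pi(\widehat K_\Lambda)$.
\end{lem}

\begin{proof}
Let $\mathscr A$ be the completion of $\C\oplus\bigoplus_{k\ge1}\C[V]\,T^k$
in the norm $|c_0|+\sum_{k\ge1}\Lambda^k\|c_k\|_k$. This is a commutative
unital Banach algebra. By Proposition \ref{bw}, the linear form
$\sum c_kT^k\mapsto\sum\rho(c_k)(y)$ is continuous. It sends $1$ to $1$.
Since $\rho$ is $\C[W]$-linear, it vanishes on the ideal generated by the
elements $fT-f(y)$, $f\in\C[W]$. So this ideal is proper, and some
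character $\chi$ of $\mathscr A$ vanishes on it. In particular $\chi(T)=1$.
Hence $c\mapsto\chi(cT)$ is a homomorphism $\C[V]\to\C$, that is, a point
$z\in V(\C)$. It lies over $y$, and $z\in\widehat K_\Lambda$ because
characters have norm one.
\end{proof}

\begin{thm}\label{lift}
In the situation of \ref{setup2} there are a polydisc $\Omega\subset\C^n$
about $0$, a holomorphic map $\sigma\colon\Omega\to V(\C)$, a point
$y_0\in S$ and a constant $\Lambda$ such that
\begin{itemize}
\item[(a)] $p(\pi\sigma(t))=p(y_0)+t$ for $t\in\Omega$;
\item[(b)] $\sigma(t)\in K_S$ for real $t\in\Omega$;
\item[(c)] $|c(\sigma(t))|\le\Lambda\|c\|_1$ for all $c\in\C[V]$ and
$t\in\Omega$.
\end{itemize}
\end{thm}

\begin{proof}
By generic smoothness and the density of $K_S$, there is a non-singular
point $x_0\in K_S$ of $V$ such that $y_0=\pi(x_0)$ lies in $W'$ and $\pi$
is smooth at $x_0$. The implicit function theorem gives a holomorphic map
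$s\colon\Omega\to V(\C)$ on a small polydisc, commuting with conjugation,
with $s(0)=x_0$ and $p(\pi s(t))=p(y_0)+t$. By \ref{setup} we can assume
$s(t)\in K_S$ for real $t$. Define
$$\Phi\colon\Omega\times G(\C)\to V(\C),\qquad\Phi(t,a)=a\cdot s(t).$$
The real fibre of $\pi$ through $x_0$ is the orbit $\Gamma x_0$, so both
have the same tangent space at $x_0$. Hence $\Phi$ is a submersion at
$(0,1)$, and by equivariance at each point $(0,a)$.

We claim that the complex fibre $\pi^{-1}(y_0)$ is the orbit $G(\C)x_0$.
The closed orbit $O$ in this fibre is stable under conjugation. Its ideal
is thus generated by a finite-dimensional $G$-submodule of $\R[V]$, with
orthonormal basis $c_1,\dots,c_l$, say. The invariant $\sum c_i^2$ vanishes
on $O$, hence at $x_0$. As $x_0$ is real, we get $x_0\in O$. So every orbit
in the fibre has $x_0$ in its closure, and therefore contains some $s(t)$.
Applying $p\circ\pi$ gives $t=0$, and the claim follows.

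By Lemma \ref{onto} we can choose $\Lambda$ such that
$\pi s(\Omega)\subset\pi(\widehat K_\Lambda)$. The set
$H=\Phi^{-1}(\widehat K_\Lambda)$ satisfies condition (1) of Theorem
\ref{section}, and it satisfies (2) by the maximum principle. By the claim,
and since $\Phi$ is open at the points $(0,a)$, there is a compact set
$B\subset\Omega\times G(\C)$ such that $\Phi(B)$ is a neighbourhood of the
compact set $\widehat K_\Lambda\cap\pi^{-1}(y_0)$. As $\widehat K_\Lambda$
is compact, $\Phi(B)$ contains the non-empty set
$\widehat K_\Lambda\cap\pi^{-1}(\pi s(t))$ for all small $t$. So $H\cap B$
projects onto a neighbourhood of $0$, which is (3).

Let $a$ be the map given by Theorem \ref{section}. After shrinking
$\Omega$, the map $\sigma(t)=a(t)\cdot s(t)$ has the required properties.
\end{proof}

\section{The averaged moment problem}

Scheiderer's theorem on stable modules \cite{Sch2} rests on a local
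obstruction. We follow this idea, but we cannot assume that the generators
are positive along a generic orbit. So we need non-negative polynomials
with very many zeros. We obtain them by substituting Chebyshev polynomials
into Robinson's sextic, as in \cite{CLR}.

\begin{lem}\label{zeros}
For every $m\ge0$ there are a non-negative polynomial $0\ne F\in\R[x,y]$,
an integer $d\ge\deg F$ and a finite set $Z\subset\R^2$ of zeros of $F$,
such that no non-zero complex polynomial of degree $\le(d+m)/2$ vanishes on
$Z$.
\end{lem}

\begin{proof}
Robinson's ternary sextic form \cite{Ro} is non-negative and vanishes at
the ten points $(1:\pm1:\pm1)$, $(1:\pm1:0)$, $(1:0:\pm1)$, $(0:1:\pm1)$.
No cubic passes through them. Indeed, using sign changes it suffices to
consider $xyz$ and, up to permutation, $x(ax^2+by^2+cz^2)$. In the second
case we get $a+b=a+c=a+b+c=0$. After a projective change of coordinates we
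have a non-negative $R\in\R[x,y]$ of degree $\le6$ and a set
$Z_0\subset(-1,1)^2$ of ten zeros of $R$, such that non-zero polynomials
vanishing on $Z_0$ have degree $\ge4$.

Take $k>m/2$, and let $T_k$ be the Chebyshev polynomial of degree $k$. Put
$F=R(T_k(x),T_k(y))$ and $d=6k$, and let $Z$ be the preimage of $Z_0$ under
$(T_k,T_k)$. Each point of $Z_0$ has a real $k\times k$ grid as its
preimage. Any polynomial can be written
$$E=\sum_{0\le i,j<k}x^iy^j\,E_{ij}(T_k(x),T_k(y)),\qquad
\deg E=\max_{i,j}\,(i+j+k\deg E_{ij}).$$
If $E$ vanishes on $Z$, interpolation on the grids shows that all $E_{ij}$
vanish on $Z_0$. So $E=0$ or $\deg E\ge4k>(d+m)/2$.
\end{proof}

\begin{lem}\label{rescale}
Let $\Omega\subset\C^2$ be a bidisc about $0$, and let $U$ be a
finite-dimensional space of holomorphic functions on $\Omega$. There are
$F$, $d$, $Z$ as in Lemma \ref{zeros}, a point $z_0\in\R^2$ with
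$F(z_0)>0$, and a constant $C$, such that
$$|c(\delta z_0)|\le C\Bigl(\sum_{z\in Z}|c(\delta z)|+
\delta^{d+1}\int_\Omega|c|\Bigr)$$
for all $0<\delta<1/C$ and all $c=gb^2$ with $g\in U$ and $b$ holomorphic
on $\Omega$.
\end{lem}

\begin{proof}
Choose $m$ such that no non-zero element of $U$ vanishes to order $>m$ at
$0$. Apply Lemma \ref{zeros} to this $m$, and take any $z_0$ with
$F(z_0)>0$. Suppose that $c_j=g_jb_j^2$ and $\delta_j\to0$ violate the
inequality with $C=j$.

Let $P_j$ be the Taylor polynomial of order $d$ of
$t\mapsto c_j(\delta_jt)$. By Cauchy's estimates, the remainder is
$O(\delta_j^{d+1}\int|c_j|)=o(|c_j(\delta_jz_0)|)$, locally uniformly on
$\C^2$. In particular $P_j\ne0$ for large $j$, and we scale $b_j$ so that
$P_j$ has norm one. Then $c_j(\delta_jz_0)$ is bounded. Along a
subsequence, $c_j(\delta_jt)$ converges locally uniformly to a polynomial
$P\ne0$ of degree $\le d$ which vanishes on $Z$.

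By the choice of $m$, the Taylor polynomial of order $m$ of
$g_j(\delta_jt)$ has norm at least a constant times $\delta_j^m\|g_j\|$,
while the remainder is $O(\delta_j^{m+1}\|g_j\|)$. Rescaling $g_j$ and
$b_j$ without changing $c_j$, we may thus assume that $g_j(\delta_jt)$
converges locally uniformly to a polynomial $Q\ne0$ of degree $\le m$.

Now $(g_jb_j)(\delta_jt)^2\to QP$. By Montel's theorem there is an entire
function $E$ with $E^2=QP$. It is a non-zero polynomial of degree
$\le(d+m)/2$ and vanishes on $Z$. This contradicts Lemma \ref{zeros}.
\end{proof}

We come to the main result.

\begin{thm}\label{main}
Let $G(\R)$ be compact, let $V$ be an affine $G$-variety, and let
$K\subset V(\R)$ be an invariant basic closed set. Assume that $\pi(K)$
contains a totally stable semi-algebraic set of dimension $\ge2$. Let
$M\subset\scrP_V(K)$ be a quadratic module in $\R[V]$ which is generated by
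a subset of a finite-dimensional space. Then there are $f\in\R[W]$,
non-negative on $W(\R)$, and an invariant linear functional $L$ on $\R[V]$
such that
$$L|_M\ge0\quad\text{and}\quad L(f)<0.$$
In particular, $K$ has none of the properties (AMP), (IMP) and (SMP).
\end{thm}

\begin{proof}
By Lemma \ref{ts}(b), $\pi(K)$ contains a totally stable set $S$ whose
Zariski closure $W_1$ is irreducible of dimension $n\ge2$. The set
$K_S=\pi^{-1}(S)\cap V(\R)$ is contained in $K$. Let $V_1$ be its Zariski
closure. Restriction to $V_1$ commutes with $\rho$, so $V_1\qu G=W_1$. We
apply Theorem \ref{lift} to $V_1$, and restrict $\sigma$ to the bidisc
$\Omega$ on which $t_3=\cdots=t_n=0$. For $h\in\R[W]$ write
$\tilde h=h\circ\pi\circ\sigma$, and let $\|h\|=\sup_S|h|/\omega$. This is
a seminorm on $\R[W]$.

The functions $g^\gamma\circ\sigma$, where $\gamma\in\Gamma$ and $g$ is $1$
or a generator of $M$, span a finite-dimensional space $U$. Let $F$, $d$,
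$Z$, $z_0$ be given by Lemma \ref{rescale} for $U$.

Let $h\in\rho(M)$. So $h=\sum_i\rho(c_i)$ with $c_i=g_ib_i^2$, where each
$g_i$ is $1$ or a generator. Put
$$I(t)=\sum_i\int_\Gamma|c_i(\gamma\sigma(t))|\,d\gamma\qquad
(t\in\Omega).$$
For real $t$ we have $\sigma(t)\in K$, and so $I(t)=\tilde h(t)$. For
arbitrary $t$, choose measurable functions $\theta_i$ of modulus one on
$\Gamma$ such that the polynomial
$$c=\sum_i\int_\Gamma\theta_i(\gamma)\,c_i^\gamma\,d\gamma\ \in\C[V]$$
satisfies $c(\sigma(t))=I(t)$. Since $c_i\ge0$ on $K$, we have
$|c|\le h\circ\pi$ on $K$. Theorem \ref{lift}(c) gives
$I(t)\le\Lambda\|h\|$.

Now apply Lemma \ref{rescale} to $c_i^\gamma\circ\sigma$, integrate over
$\gamma$ and sum over $i$. We obtain a constant $C$, independent of $h$,
such that
\begin{equation}\label{ineq}
\tilde h(\delta z_0)\le C\Bigl(\sum_{z\in Z}\tilde h(\delta z)+
\delta^{d+1}\|h\|\Bigr)\qquad(0<\delta<1/C).
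\end{equation}
All linear forms and seminorms are continuous for the finest locally convex
topology. So \eqref{ineq} holds for every $h\in\ol{\rho(M)}$.

Let $u_1,u_2\in\R[W]$ restrict to $p_1-p_1(y_0)$ and $p_2-p_2(y_0)$ on
$W_1$, and put
$$f_\delta=\delta^dF(u_1/\delta,\,u_2/\delta)\qquad(0<\delta\le1).$$
These polynomials are non-negative on $W(\R)$. They form a bounded subset
of a finite-dimensional space, so $\|f_\delta\|$ is bounded. By Theorem
\ref{lift}(a) we have $\tilde f_\delta(\delta z)=\delta^dF(z)$. For
$h=f_\delta$, the left side of \eqref{ineq} is thus $\delta^dF(z_0)$, and
the right side is $O(\delta^{d+1})$. Hence $f=f_\delta$ lies outside
$\ol{\rho(M)}$ when $\delta$ is small. By the separation theorem there is a
linear form $\ell$ on $\R[W]$ with $\ell\ge0$ on $\rho(M)$ and
$\ell(f)<0$. Take $L=\ell\circ\rho$. The last assertion follows from
\ref{props}.
\end{proof}

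The following corollaries answer Question 2 of \cite{CKS}, for all compact
groups.

\begin{cor}\label{completion}
Let $K\subset V(\R)$ be invariant and basic closed. Suppose that the
hypothesis of Lemma \ref{ts}(c) holds for $K$ in $V$, or for $\pi(K)$ in
$W$. If $\dim\pi(K)\ge2$, then $K$ does not have (AMP).
\end{cor}

\begin{proof}
By Lemma \ref{ts}, the set $\pi(K)$ is totally stable.
\end{proof}

This includes the situation of \cite{CKS}, Theorem 6.23, where
$\dim\pi(K)=\dim V$.

\begin{cor}
Let $V$ be a linear representation of $G$, and let the invariant basic
closed set $K$ contain a non-empty open cone. The following are equivalent:
\begin{itemize}
\item[(i)] $K$ has (AMP);
\item[(ii)] $K$ has (IMP);
\item[(iii)] $\dim V\qu G\le1$.
\end{itemize}
\end{cor}

\begin{proof}
The set $\pi(K)$ is totally stable and Zariski dense in $W$, so (i) implies
(iii) by Theorem \ref{main}. If (iii) holds, the normal graded ring $\R[W]$
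is $\R$ or a polynomial ring in one variable. Then (ii) follows from
\cite{KM}, Theorem 2.2. Finally, (ii) implies (i) by \ref{props}.
\end{proof}

\begin{rem}
If $K_S$ is itself totally stable, as it is under the hypotheses of
\cite{CKS}, Theorem 6.23, the proof becomes much shorter. The argument of
Lemma \ref{weight} then applies on $V$ and yields an estimate like
\ref{lift}(c) for \emph{any} local section of $\pi$. Proposition \ref{bw}
and Theorem \ref{section} serve to move the hypothesis from $K$ to the
orbit space.
\end{rem}

\section{Orbit spaces of dimension one}

On a curve, the failure of the moment property is governed by the Jacobian
(see \cite{Sch1}). A torus action can remove this obstruction.

\begin{thm}\label{curves}
Let $W$ be an affine variety of dimension $\le1$, and let $S\subset W(\R)$
be basic closed and Zariski dense. There are a group $G$ with $G(\R)$
compact and an affine $G$-variety $V$ such that $V\qu G=W$ and
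$\pi(V(\R))=S$, and such that $\Sigma\R[V]^2$ solves the averaged
$V(\R)$-moment problem.
\end{thm}

\begin{proof}
Let $S=\{g_1\ge0,\dots,g_r\ge0\}$, and let $X$ be the Zariski closure of
$$\{(y,t)\in W(\R)\times\R^r\colon t_i^2=g_i(y),\ i=1,\dots,r\}.$$
The group $G_0=\{\pm1\}^r$ acts on $X$ with quotient $W$, and $X(\R)$ maps
onto $S$. Let $Y$ be the projective closure of $X$. Each irreducible
component of $Y$ has dense real points. The line bundles on $Y_\C$ which
have degree zero on each component form a commutative algebraic group $J$
(\cite{BLR}, 9.2).

By a \emph{metric} on $\scrL\in J$ we mean an isomorphism
$\scrL\otimes\ol\scrL\cong\scrO$ which commutes with conjugation and is
positive definite over $Y(\R)$. It is unique up to a positive locally
constant factor. Let $J^+$ be the group of those $\scrL$ which admit a
metric. It lies in $A=\{\scrL\in J\colon\ol\scrL\cong\scrL^{-1}\}$, which
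is the group of real points of an algebraic group. For $\scrL\in A$ an
isomorphism $\scrL\otimes\ol\scrL\cong\scrO$ can be scaled to commute with
conjugation, and its square is then a metric on $\scrL^2$. So $J^+$
contains the identity component of $A$. It is therefore an abelian Lie
group with finitely many components, and has a finitely generated dense
subgroup.

Choose metrized bundles $\scrL_1,\dots,\scrL_k$ which generate a dense
subgroup of $J^+$. Adding all pull-backs under $G_0$, we may assume that
$G_0$ permutes them. Let $V$ be the fibre product over $X$ of their unit
circle bundles. Thus
$$\C[V]=\bigoplus_{\nu\in\Z^k}H^0(X_\C,\scrL^\nu),\qquad
\scrL^\nu=\scrL_1^{\nu_1}\otimes\cdots\otimes\scrL_k^{\nu_k},$$
with the real structure given by the metrics. The group
$G=SO_2^k\rtimes G_0$ acts on $V$ with quotient $W$. Since the metrics are
positive, $V(\R)\to X(\R)$ is onto, and so $\pi(V(\R))=S$.

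Let $f\in\scrP_W(S)$. Choose $d$ with $2d>\deg f$ and
$H^1(Y_\C,\scrL(d))=0$ for all $\scrL\in J$. As a section of $\scrO(2d)$,
$f$ is non-negative on $Y(\R)$. So it is a limit of real sections $f'$
which are strictly positive on $Y(\R)$ and have no zero at a singular point
of $Y_\C$. The divisor of such $f'$ has the form $D+\ol D$. The bundle
$\scrL=\scrO(D)(-d)$ lies in $J^+$, and $f'=s\bar s$ for some
$s\in H^0(Y_\C,\scrL(d))$ and a suitable metric.

The spaces $H^0(Y_\C,\scrL(d))$ form a vector bundle over $J$. Hence $s$ is
a limit of sections $s_j\in H^0(Y_\C,\scrL^{\nu_j}(d))$. The dimension of
$H^0(Y_\C,\scrL\otimes\ol\scrL)$ is constant on $J^+$, so metrics can
locally be chosen to vary continuously. After rescaling $s_j$ on each
connected component of $Y$, we thus have $s_j\bar s_j\to f'$ in
$H^0(Y,\scrO(2d))$. The restriction of $s_j\bar s_j$ to $X$ is a sum of two
squares in $\R[V]$. Applying $\rho$, we see that $f=\rho(f)$ lies in the
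closure of $\rho(\Sigma\R[V]^2)$.
\end{proof}

Together with Theorem \ref{main}, this gives:

\begin{cor}
Let $S$ be a totally stable basic closed set, with Zariski closure $W$. The
following are equivalent:
\begin{itemize}
\item[(i)] for some compact group $G$ there are an affine $G$-variety $V$
with $V\qu G=W$ and an invariant basic closed set $K$ with $\pi(K)=S$, such
that $K$ has (AMP);
\item[(ii)] $\dim S\le1$.\qed
\end{itemize}
\end{cor}

\section{Two examples}

Let $C$ be the affine curve $y^2=x^3+x$, and let $E=C\cup\{\infty\}$ be its
completion. The first example shows that the hypothesis of Theorem
\ref{main} is really weaker than the corresponding hypothesis on $K$.

\begin{example}\label{flat}
Let $\scrL$ be a metrized line bundle of degree zero and infinite order on
$E_\C$, and let $B\to C$ be its unit circle bundle. The group $G=SO_2$ acts
on $V=B\times\A^1$ with quotient $C\times\A^1$. Let $K=V(\R)$. Lemma
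\ref{ts}(c), applied to $E\times\mathbb P^1$, shows that
$\pi(K)=C(\R)\times\R$ is totally stable. So (AMP) and (SMP) fail for $K$.

However, $K$ contains no totally stable set of dimension $\ge2$. By Lemma
\ref{ts}(a), it suffices to show that no infinite subset of $B(\R)$ is
totally stable. The sections $s\in H^0(E_\C,\scrL^\nu(2\infty))$,
$\nu\in\Z$, define functions on $B$ with $|s|^2=O(1+x^2)$ on $B(\R)$. We
claim that they span an infinite-dimensional space on every irreducible
curve $Z\subset B_\C$. Note that the bundles $\scrL^\nu(2\infty)$ have no
base points. If $Z$ is a fibre of $B\to C$, we obtain all its characters.
Otherwise let $\varphi\colon\tilde Z\to E_\C$ be the induced finite map
from the smooth projective model of $Z$. The inclusion of $Z$ in $B_\C$
gives a rational section $e$ of $\varphi^*\scrL$, and our functions are the
quotients $\varphi^*s/e^\nu$. Taking norms shows that the degree zero
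bundle $\varphi^*\scrL$ is non-trivial. So $e$ has a zero, at which the
functions have poles of unbounded order. This proves the claim.
\end{example}

The second example shows that, even under the hypotheses of \cite{CKS},
Theorem 6.23, the failure of (AMP) is not a formal consequence of the
failure of (IMP) and (SMP).

\begin{example}\label{genusone}
Let $V$ be the curve $t^2=s^4+1$, let the group of order two act by
$(s,t)\mapsto(-s,-t)$, and let $K=V(\R)$. The quotient is $C$, via $x=s^2$
and $y=st$, and $\pi(K)=C(\R)$. Both points of $V$ at infinity are real.
By \cite{CKS}, 7.1, neither (SMP) nor (IMP) holds for $K$.

Nevertheless, every $f\in\R[C]$ which is non-negative on $C(\R)$ is a sum
of squares in $\R[V]$, so (AMP) holds. To see this, we may assume that $f$
spans an extreme ray of the cone of non-negative elements of
$H^0(E,\scrO(2d\infty))$. Then all zeros of $f$ are real, as observed in
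\cite{BBS}. Indeed, for a non-real zero $Q$ there is a non-constant real
function $\phi$ with pole divisor $Q+\ol Q$, and $f(1\pm\epsilon\phi)$ lies
in the cone for small $\epsilon$. Hence the divisor of $f$ is twice a real
divisor. The only real point of order two on $E$ is $(0,0)$, so $f$ or
$f/x$ is a square in $\R(C)$. In both cases $f$ is a square in $\R(V)$, and
therefore in the normal ring $\R[V]$.
\end{example}

\section{Open questions}

1.\ Theorem \ref{curves} constructs a suitable action over a given curve.
We do not have a criterion for (AMP) for a \emph{given} action with totally
stable orbit space of dimension one. Is there a simple one?

2.\ Can the group in Theorem \ref{curves} always be taken finite, as in
Example \ref{genusone}?

3.\ The last step in the proof of Theorem \ref{main} uses the group only
through averaging, but Theorem \ref{section} uses it in an essential way.
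Does Theorem \ref{main} extend to morphisms $V\to W$ which merely admit an
$\R[W]$-linear projection $\R[V]\to\R[W]$ that preserves non-negativity?

\end{document}
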